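\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\uw}{\underline{w}}

\title[Singular parabolic equations and large solutions]{Uniqueness for parabolic equations with singular terms and for large solutions of nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular parabolic equations, Large solutions, Fast diffusion, Yamabe flow}

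\begin{document}

\begin{abstract}
We prove uniqueness of positive solutions of
$$
\left\{
\begin{array}{cl}
\partial_t u-\Delta_p u+g(u)|\D u|^p=0 &\mbox{in $(0,T)\times\Om$,}\\[1ex]
u(0,x)=u_0(x) &\mbox{in $\Om$,}\\[1ex]
u(t,x)=0 &\mbox{on $(0,T)\times\partial\Om$,}
\end{array}\right.
$$
where $p>1$, $\Om$ is a bounded Lipschitz domain, $u_0$ lies between two positive constants, and the continuous function $g\ge0$ may have any singularity at $0$. This follows from a uniqueness theorem for solutions of $\partial_t\beta(w)=\Delta_p w$ that blow up on the lateral boundary, in which $\beta$ is only continuous and increasing. For the fast diffusion equation we allow all locally integrable data and all exponents, including the subcritical ones. As an application, instantaneously complete Yamabe flows conformal to hyperbolic space are uniquely determined by their initial metric, with no symmetry or curvature assumption.
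\end{abstract}

\maketitle

\section{Introduction}

This paper is about uniqueness for the equation
\begin{equation}\label{model}
\partial_t u-\Delta_p u+g(u)|\D u|^p=0
\end{equation}
with zero lateral data. The function $g$ may blow up at the origin, so the equation is singular exactly where the boundary condition is imposed. For $g(s)=B/s$, Dall'Aglio, Orsina and Petitta \cite{DOP} constructed a positive solution when $p>2$, and when $p=2$ and $B<1$. Their solution is a limit of solutions with boundary value $1/n$, and they do not discuss whether other solutions exist. As they point out, a Cole--Hopf transformation turns \eqref{model} into a doubly nonlinear equation
\begin{equation}\label{dnl}
\partial_t\beta(w)=\Delta_p w .
\end{equation}
For strong singularities the condition $u=0$ becomes $w=+\infty$. The question is therefore whether \emph{large solutions} of \eqref{dnl} are unique.

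In the stationary case, existence for equations with a singular gradient term was studied in \cite{A6}. For large solutions of $\Delta w=f(w)$, the uniqueness theorems of \cite{MV,CDG,LMV,Kim} either restrict the geometry or ask more of $f$ than monotonicity, typically some convexity or superadditivity.

\medskip
For \eqref{dnl} with finite boundary data independent of time, uniqueness is due to Otto \cite{O}; see \cite{AP} for time-dependent data in Trudinger's equation. With infinite data, the results we know concern particular nonlinearities. Moll and Petitta \cite{MP} treat entropy large solutions for $\beta(s)=s$ and $p<2$, with locally integrable initial data. For the fast diffusion equation $\partial_t U=\Delta U^m$, Chasseigne and V\'azquez \cite{CV} proved existence and uniqueness when $\frac{N-2}{N}<m<1$. Uniqueness for $m<\frac{N-2}{N}$ is listed as open by Bonforte, Iagar and V\'azquez \cite[Section 4]{BIV}.

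The subcritical range contains the exponent $m=\frac{N-2}{N+2}$ of the Yamabe flow, for which the natural boundary condition is completeness of the metric. On surfaces, Topping \cite{T} proved that instantaneously complete flows are unique. In dimension $N\ge3$, Schulz constructed such a flow from every smooth metric conformal to hyperbolic space \cite{S2}, and obtained uniqueness among rotationally symmetric flows \cite{S1}.

\medskip
Our aim is to prove uniqueness of large solutions of \eqref{dnl} for every $p>1$ and every continuous increasing $\beta$, and hence uniqueness for \eqref{model} for every $g$. We also answer the question in \cite{BIV} in Lipschitz domains, and remove the symmetry assumption in \cite{S1}.

For a general $\beta$, scaling does not order solutions, and two large solutions need not be comparable in any obvious way. We take instead the solution with a finite boundary value $k$ and differentiate it with respect to the domain. The derivative is bounded, independently of $k$, by comparison with
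$$
X\cdot\D w-r|\D w|+Kt\,\partial_t w ,
$$
where the field $X$ is transversal to the boundary. The second term is an infinitesimal version of Caffarelli's convolutions with variable radii \cite{C}; see also \cite{BLM} for displacements along a transversal field. It controls the second derivatives of $w$ with a direction tangent to the level sets, as in the identity of Sternberg and Zumbrun \cite{SZ}. The third term controls the remaining one.

\medskip
Section \ref{sec2} contains the assumptions, the statements and the approximation scheme. The main theorem is proved in Section \ref{sec3} and applied to \eqref{model} in Section \ref{sec4}. Section \ref{sec5} treats fast diffusion with locally integrable data, and Section \ref{sec6} the Yamabe flow.

\subsection*{Notations.} We write $Q=(0,T)\times\Om$, $\Gamma=(0,T)\times\partial\Om$, $A(\xi)=|\xi|^{p-2}\xi$, $s^\pm=\max(\pm s,0)$ and $s\wedge k=\min(s,k)$. We also use
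$$
T_\delta(s)=\max(-\delta,s\wedge\delta),\qquad H_\delta(s)=T_\delta(s^+)/\delta .
$$
The signed distance from $\partial\Om$, positive in $\Om$, is $d$, and $\Om_\tau=\{d>\tau\}$. In Sections \ref{sec2} and \ref{sec3}, the constants $c,C>0$ may depend on $N$, $p$, $\Om$, $T$, $\beta$ and the datum $\phi$ introduced below. They do not depend on $k$, $n$ or $\tau$ unless this is indicated.

\section{Setting of the problem and preliminary results}\label{sec2}

We study the problem
\begin{equation}\label{pro}
\left\{
\begin{array}{cl}
\partial_t\beta(w)=\Delta_p w &\mbox{in $Q$,}\\[1ex]
w(0,x)=w_0(x) &\mbox{in $\Om$,}\\[1ex]
w(t,x)=\ell &\mbox{on $\Gamma$,}
\end{array}\right.
\end{equation}
under the following assumptions:
\begin{itemize}
\item $\Om\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain, $0<T<\infty$ and $p>1$;
\item $0<\ell\le+\infty$, and $\beta:[0,\ell)\to\R$ is continuous and strictly increasing; adding a constant, we normalize $\beta\ge1$;
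\item $w_0:\Om\to[0,\ell)$ is measurable and $\beta(w_0)\in L^1_\loc(\Om)$.
\end{itemize}
The main case is $\ell=+\infty$. Finite values of $\ell$, with $\beta$ possibly unbounded, arise from mild singularities in \eqref{model}.

\begin{definition}\label{defin}
A function $w:Q\to[0,\ell)$ is a \emph{large solution} of \eqref{pro} if
\begin{itemize}
\item[(i)] $\beta(w)\in C([0,T);L^1_\loc(\Om))$ and $w(0)=w_0$;
\item[(ii)] $w\in L^p_\loc(0,T;W^{1,p}_\loc(\Om))$, its supremum on each compact subset of $Q$ is less than $\ell$, and the equation holds in $\mathcal D'(Q)$;
\item[(iii)] $(k-w)^+\in L^p_\loc(0,T;W^{1,p}_0(\Om))$ for every $k<\ell$.
\end{itemize}
\end{definition}

Given (ii), condition (iii) holds whenever $w\to\ell$ at $\partial\Om$ locally uniformly in $t\in(0,T)$. No rate is prescribed. The main theorem is the following.

\begin{theorem}\label{main}
If $\beta(w_0)\in L^1(\Om)$, problem \eqref{pro} has at most one large solution. If $w$, $\tilde w$ are large solutions with two such data, then
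\begin{equation}\label{contr}
\int_\Om\big(\beta(w(t))-\beta(\tilde w(t))\big)^+\le\int_\Om\big(\beta(w_0)-\beta(\tilde w_0)\big)^+\qquad\mbox{for $0<t<T$.}
\end{equation}
\end{theorem}

For \eqref{model} we use the notion of \cite{DOP}. A \emph{solution} with datum $u_0$ is a function $u\in L^p(0,T;W^{1,p}_0(\Om))\cap C([0,T);L^1(\Om))$ with $u(0)=u_0$, which satisfies $u\ge c_\omega>0$ on $(0,T)\times\omega$ for every $\omega\subset\subset\Om$, and solves \eqref{model} in $\mathcal D'(Q)$ with $g(u)|\D u|^p\in L^1_\loc(Q)$.

\begin{theorem}\label{sing}
Let $g:(0,\infty)\to[0,\infty)$ be continuous, and let $u_0\in L^\infty(\Om)$ satisfy $u_0\ge c>0$. Then \eqref{model} has at most one solution with datum $u_0$, and ordered data give ordered solutions.
\end{theorem}

Together with \cite{DOP}, this gives exactly one solution for $g(s)=B/s$ when $p>2$ and $B>0$, or when $p=2$ and $0<B<1$.

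For fast diffusion, written with $q=1/m$ and $w=U^m$, the initial datum may grow arbitrarily near $\partial\Om$.

\begin{theorem}\label{fde}
Let $q>1$, $w_0\ge0$ and $w_0^q\in L^1_\loc(\Om)$. Then $\partial_t w^q=\Delta w$ has at most one large solution, with $\ell=+\infty$, having datum $w_0$.
\end{theorem}

\begin{theorem}\label{yam}
Let $N\ge3$, let $\partial\Om$ be smooth, and let $\mathsf g_0$ be a smooth metric on $\Om$ conformal to the Euclidean one. There is at most one smooth Yamabe flow $\partial_t\mathsf g=-R_{\mathsf g}\,\mathsf g$ on $[0,T)\times\Om$ such that $\mathsf g(0)=\mathsf g_0$ and $\mathsf g(t)$ is complete for every $t\in(0,T)$.
\end{theorem}

Take $\Om$ to be a ball and use the existence theorem of \cite{S2}. Then every smooth metric conformal to $\mathbb H^N$ has exactly one instantaneously complete Yamabe flow.

\begin{remark}
Some assumption on $\partial\Om$ is needed in Theorem \ref{main}. Let $\Om$ be a punctured ball, $N\ge3$ and $1<q<\frac N{N-2}$. The equation $\Delta V=\frac q{q-1}V^q$ has a large solution in the whole ball, and another one which also blows up at the centre. A point has zero capacity, so both functions $t^{1/(q-1)}V$ satisfy Definition \ref{defin} for $\partial_tw^q=\Delta w$ and $w_0=0$.

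We do not treat the operators with measurable coefficients of \cite{DOP}. Nor do we know whether Theorem \ref{main} holds for all $\beta(w_0)\in L^1_\loc(\Om)$.
\end{remark}

\subsection{The approximating problems}

We need Otto's comparison principle \cite{O} in the following form. We include the short argument.

\begin{lemma}\label{comp}
Let $\cO$ be a bounded open set and $0\le k<\ell$. Let $v_1,v_2\in L^p(t_1,t_2;W^{1,p}(\cO))$ take values in a compact subset of $[0,\ell)$, with $\beta(v_i)\in C([t_1,t_2];L^1(\cO))$. Suppose that $v_1$ is a subsolution and $v_2$ a supersolution of \eqref{dnl}, and that $(v_1-k)^+$ and $(k-v_2)^+$ belong to $L^p(t_1,t_2;W^{1,p}_0(\cO))$. Then $\int_\cO(\beta(v_1)-\beta(v_2))^+$ is nonincreasing in time.
\end{lemma}

\begin{proof}
Write $v_1=v_1(t,x)$, $v_2=v_2(s,x)$ and $H=H_\delta(v_1-v_2)$. Since $\delta H\le(v_1-k)^++(k-v_2)^+$, we have $H\in W^{1,p}_0(\cO)$ for a.e.\ $(t,s)$. Let $0\le\gamma\in C^\infty_c((t_1,t_2)^2)$. For fixed $s$, test the inequality for $v_1$ with the mean of $\gamma H$ over $(t,t+\eps)$, and use
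$$
H_\delta(b-y)\big(\beta(b)-\beta(b')\big)\ge\int_{b'}^{b}H_\delta(\sigma-y)\,d\beta(\sigma).
$$
As $\eps\to0$ we get the first of the two inequalities
\begin{align*}
-\iint\partial_t\gamma\int_{v_2}^{v_1}H_\delta(\sigma-v_2)\,d\beta(\sigma)+\iint\gamma\,A(\D v_1)\cdot\D H&\le0,\\
-\iint\partial_s\gamma\int_{v_2}^{v_1}H_\delta(v_1-\sigma)\,d\beta(\sigma)-\iint\gamma\,A(\D v_2)\cdot\D H&\le0 .
\end{align*}
The second is obtained in the same way for fixed $t$. Integrate each in the remaining time variable and add. The monotonicity of $A$ gives, as $\delta\to0$,
$$
\iiint(\partial_t\gamma+\partial_s\gamma)\big(\beta(v_1)-\beta(v_2)\big)^+\ge0 .
$$
It remains to concentrate $\gamma$ on the diagonal.
\end{proof}

Let $\cO$ be Lipschitz, $0\le k<\ell$, and let $\phi$ take values in a compact subset of $[0,\ell)$. By \cite{AL,O}, equation \eqref{dnl} has a solution in $(0,T)\times\cO$ with initial datum $\phi$ and lateral value $k$, in the class of Lemma \ref{comp}. It is unique, and we denote it by $S_{\cO,k}\phi$.

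Let $w$ be a large solution. Testing with $H_\delta(k-w)$ times a cut-off function, as above, shows that $w\wedge k$ is a supersolution. We apply Lemma \ref{comp} on $(t_1,t_2)$ and let $t_1\to0$. It follows that $w_k:=S_{\Om,k}(w_0\wedge k)$ is nondecreasing in $k$ and that
\begin{equation}\label{minimal}
\uw:=\lim_{k\uparrow\ell}w_k\le w .
\end{equation}
The function $\uw$ depends only on $w_0$. To prove that $w=\uw$, we approximate the domain, the datum and the equation.

\smallskip
\emph{The domain.} Near each boundary point $\Om$ is a Lipschitz epigraph in some direction $e$. The cone property gives $d(x+se)\ge d(x)+cs$ there, for small $s>0$. Hence $\Om_\tau$ is Lipschitz for small $\tau$. A partition of unity yields $X\in C^\infty_c(\R^N;\R^N)$ and $\delta_0>0$ such that $-X\cdot\D d\ge3$ a.e.\ in $\{|d|<2\delta_0\}$. For small $\sigma$, the mollification $d_\sigma$ of $d$ at scale $\sigma$ therefore satisfies
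\begin{equation}\label{geo}
\begin{gathered}
|d_\sigma-d|\le\sigma,\qquad|\D d_\sigma|\le1,\qquad|\D^2d_\sigma|\le C/\sigma,\\
-X\cdot\D d_\sigma\ge2\quad\mbox{in $\{|d|\le\delta_0\}$.}
\end{gathered}
\end{equation}
For small $\tau\ge2/n$, the set $\Om_{n,\tau}=\{d_{1/n}>\tau\}$ is smooth and compactly contained in $\Om$.

\smallskip
\emph{The datum.} We call $\phi$ \emph{simple} if it equals a constant $\kappa<\ell$ outside finitely many disjoint closed balls contained in $\Om$, and in each ball has the form $\kappa-c_i\psi_i(|x-x_i|)$. Here $0\le c_i\le\kappa$, and $\psi_i$ is smooth and nonincreasing, equal to $1$ near the centre and to $0$ near the sphere, and $\psi_i'$ has finitely many intervals of monotonicity. If $\beta(w_0)\in L^1(\Om)$, truncation and Vitali's covering theorem give simple data for which $\|\beta(\phi)-\beta(w_0)\|_{L^1(\Om)}$ is arbitrarily small.

\smallskip
\emph{The equation.} Fix a simple $\phi$ and $k\in[\kappa,\ell)$. Put
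$$
\mu_n(s)=\Big(\frac{n^{-2}+s^2}{1+n^{-2}s^2}\Big)^{\frac{p-2}2},\qquad a_n(s)=s\mu_n(s),\qquad A_n(\xi)=\mu_n(|\xi|)\xi .
$$
Then $A_n\to A$ locally uniformly, $a_n(1)=1$, and
\begin{equation}\label{struct}
\min(1,p-1)\le\frac{sa_n'(s)}{a_n(s)}\le\max(1,p-1),\qquad|\xi|\,|D^2A_n(\xi)|\le C\mu_n(|\xi|).
\end{equation}
Choose $\beta_n\in C^\infty(\R)$, with $\beta_n'$ between two positive constants, such that $\beta\le\beta_n\le\beta+1/n$ on $[0,k]$. Choose also a smooth nondecreasing $k_n(t)$, equal to $\kappa$ near $t=0$ and to $k$ for $t\ge1/n$. We consider
\begin{equation}\label{pron}
\left\{
\begin{array}{cl}
\partial_t\beta_n(w)=\dive A_n(\D w) &\mbox{in $(0,T)\times\Om_{n,\tau}$,}\\[1ex]
w(0,x)=\phi(x) &\mbox{in $\Om_{n,\tau}$,}\\[1ex]
w(t,x)=k_n(t) &\mbox{on $(0,T)\times\partial\Om_{n,\tau}$.}
\end{array}\right.
\end{equation}
From now on $2/n\le\tau\le2\tau_0$, where $\tau_0$ is small and independent of $k$, and $n$ is large depending on $k$. In particular $\phi=\kappa$ near $\partial\Om_{n,\tau}$, so all compatibility conditions hold.

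For the unknown $\beta_n(w)$, problem \eqref{pron} is uniformly parabolic and in divergence form. It has a unique solution, smooth up to the boundary \cite[Chapter V, \S6]{LSU}, and $0\le w\le k_n(t)$. The sets $\Om_{n,\tau}$ are moved into one another by a smooth flow that fixes $\{\phi\ne\kappa\}$. Pulling back by this flow and using the implicit function theorem in H\"older spaces, we see that $w$ is also smooth in $\tau$.

\subsection{Basic a priori estimates}

Set $b=\beta^{1/(p-1)}\ge1$. The only growth information on $\beta$ that we use comes from the existence of a solution.

\begin{lemma}\label{nec}
If \eqref{pro} has a large solution, then $\int_0^\ell ds/b(s)<\infty$.
\end{lemma}

\begin{proof}
Otherwise $\ell=\infty$. For $\lambda>0$, the problem $\psi'=\lambda^{1/(p-1)}b(\psi)$, $\psi(0)=0$, then has a solution on $[0,\infty)$. Extend it by $0$ and put $v_1=\psi(x_1-\sup_\Om x_1+\lambda t)$. Since $(\psi')^{p-1}=\lambda(\beta(\psi)-\beta(0))+\lambda\beta(0)\chi_{(0,\infty)}$, the function $v_1$ is a bounded subsolution, and it vanishes at $t=0$. Lemma \ref{comp} with $k=\sup v_1$ shows that every large solution is at least $v_1$. But $v_1\ge\lambda^{1/(p-1)}(\lambda t-\operatorname{diam}\Om)$, and $\lambda$ is arbitrary.
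\end{proof}

We assume this condition until the end of Section \ref{sec3}. For the solution $w$ of \eqref{pron}, write
$$
v=|\D w|,\qquad h=\partial_t\beta_n(w),\qquad M=DA_n(\D w),
$$
and let
$$
\cL Y=\dive(M\D Y)-\partial_t\big(\beta_n'(w)Y\big)
$$
be the linearized operator. Suppose that $Y$ is smooth, $Y\le0$ on the lateral boundary, and $\cL Y\ge-E$ with $E\ge0$. Multiplying by $H_\delta(Y)$ and letting $\delta\to0$, we get
\begin{equation}\label{kato}
\int_{\Om_{n,\tau}}\big(\beta_n'(w)Y^+\big)(t)\le\int_{\Om_{n,\tau}}\beta_n'(\phi)Y^+(0)+\int_0^t\!\!\int_{\Om_{n,\tau}}E .
\end{equation}
Computing in polar coordinates in each ball, we also have
\begin{equation}\label{init}
\int_\Om|\dive A_n(\D\phi)|+\int_\Om|\D\beta_n(\phi)|+\int_\Om\beta_n(\phi)\le C .
\end{equation}

\begin{lemma}\label{base}
Let $\eta>0$ be such that $\Om_{\eta/2}\subset\subset\Om_{n,\tau}$. For $0<t<T$,
\begin{gather}
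\int_{\Om_{n,\tau}}h^-(t)\le C,\label{hminus}\\
\int_0^t\!\!\int_{\Om_\eta}a_n(v)\le C_\eta+C_\eta\int_0^t\!\!\int_{\Om_{\eta/2}}\beta_n(w).\label{flux}
\end{gather}
Moreover, fix $k$ and $0\le\tau\le\tau_0$. Put $\tau_n=2/n$ if $\tau=0$, and $\tau_n=\tau+1/n$ otherwise. The solutions of \eqref{pron} in $\Om_{n,\tau_n}$ converge to $S_{\Om_\tau,k}\phi$ in $L^1((0,T)\times\omega)$ for every $\omega\subset\subset\Om_\tau$.
\end{lemma}

\begin{proof}
We have $\cL\,\partial_tw=0$, and $\partial_tw=k_n'\ge0$ on the boundary. So \eqref{hminus} follows from \eqref{kato} with $Y=-\partial_tw$, and from \eqref{init}.

For \eqref{flux}, let $\bar p=\max(p,2)$ and $\theta(s)=1+\int_0^s d\sigma/b(\sigma)$. The function $\theta$ is bounded by Lemma \ref{nec}. Take $\xi\in C_c^\infty(\Om_{\eta/2})$ with $0\le\xi\le1$ and $\xi=1$ on $\Om_\eta$. Testing with $\theta(w)\xi^{\bar p}$ and dropping the nonnegative term at time $t$, we find
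$$
\int_0^t\!\!\int\frac{a_n(v)v}{b(w)}\,\xi^{\bar p}\le C+C_1\int_0^t\!\!\int a_n(v)\,\xi^{\bar p-1},
$$
where $C_1\ge1$ depends on $\eta$. The part of the last term where $\xi v\ge2C_1b(w)$ is absorbed on the left. Elsewhere, \eqref{struct} gives $a_n(v)\xi^{\bar p-1}\le(2C_1)^{\bar p-1}a_n(b(w))$. For large $n$ we have $a_n(b)\le2\beta_n$ on $[0,k]$. Since $a_n(v)\le a_n(v)v/b(w)+a_n(b(w))$, we obtain \eqref{flux}.

For the last assertion, call the solutions $w_n$ and extend them by $k_n(t)$. The sets $\Om_{n,\tau_n}$ lie in $\Om_\tau$ and exhaust it. From \eqref{hminus} and $|h|=h+2h^-$ we get $\iint|h|\le C_k$. Testing with $k_n-w_n$ then gives $\iint a_n(v)v\le C_k$. Thus $\D w_n$ is bounded in $L^{\min(p,2)}$, the fields $A_n(\D w_n)$ are equi-integrable, and the time translations of $w_n$ are uniformly small in $L^1$. A subsequence converges in $L^1$ to some $\hat w$, equal to $k$ outside $\Om_\tau$. By lower semicontinuity $\D\hat w\in L^p$. As $\Om_\tau$ is Lipschitz, $k-\hat w\in L^p(0,T;W^{1,p}_0(\Om_\tau))$.

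Following \cite{BM}, test with $\xi T_\delta(w_n-\psi)$, where $\psi$ is smooth and $0\le\xi\in C^\infty_c(\Om_\tau)$. This gives
\begin{multline*}
\limsup_n\iint_{\{|w_n-\psi|<\delta\}}\xi\,\big(A_n(\D w_n)-A_n(\D\psi)\big)\cdot\D(w_n-\psi)\\
\le C_{k,\xi}\,\delta+\iint\xi\,|\D\psi|^{p-1}|\D(\hat w-\psi)| .
\end{multline*}
Let $\psi\to\hat w$ in $L^p(0,T;W^{1,p}(\Om_\tau))$, and then $\delta\to0$. By strict monotonicity, $\D w_n\to\D\hat w$ in measure. So $\hat w$ solves \eqref{dnl} with datum $\phi$.

Finally, $\beta(\hat w)$ is bounded and weakly continuous in time, and \eqref{hminus} gives $\int(\beta(\hat w(s))-\beta(\hat w(t)))^+\le C(t-s)$ for $s<t$. Hence it is continuous in $L^1$, and $\hat w=S_{\Om_\tau,k}\phi$ by Lemma \ref{comp}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

The proof rests on the following estimate for the derivative with respect to the domain. What matters is that it does not depend on $k$.

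\begin{lemma}\label{key}
There are $K,\eta>0$, depending only on $N$, $p$ and $\Om$, with the following property. If $\tau_0\le\eta/8$, $w$ solves \eqref{pron} and $U=\beta_n(w)$, then for $0<t<T$
$$
\int_{\Om_{n,\tau}}\big(\partial_\tau U-X\cdot\D U-Kt\,\partial_tU\big)^+(t)\le C+C\int_0^t\!\!\int_{\Om_{\eta/2}}U .
$$
\end{lemma}

\begin{proof}
Write $\mu=\mu_n(v)$ and $W=\D^2w$. Let $e=\D w/v$, or any unit vector if $v=0$, and let $\Pi=I-e\otimes e$ and $S=|\Pi W|$. Then $M=a_n'(v)\,e\otimes e+\mu\Pi$, so $c\mu I\le M\le C\mu I$ by \eqref{struct}. The equation reads $h=a_n'(v)\,We\cdot e+\mu\operatorname{tr}(\Pi W)$. Since $W$ is symmetric, it follows that
\begin{equation}\label{hess}
\mu|W|\le C(\mu S+|h|).
\end{equation}
In Steps 1 and 2 the constants depend only on $N$, $p$ and $\Om$.

\smallskip
{\bf Step 1.} A differential inequality.

Let $r(x)$ be smooth, with $\frac12\le r\le1$. For $\eps>0$ put
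$$
\Psi(x,\xi)=X(x)\cdot\xi-r(x)\Big(\sqrt{|\xi|^2+\eps^2}-\eps\Big),\qquad v_\eps=\sqrt{v^2+\eps^2},
$$
and let $P_0=\Psi(x,\D w)$. We sum over repeated indices. Differentiating the equation gives $\partial_i(M_{ij}W_{jl})=\partial_lh$, and therefore
\begin{equation}\label{boch}
\begin{split}
\dive(M\D P_0)={}&\Psi_\xi\cdot\D h+\Psi_{\xi_l\xi_m}M_{ij}W_{il}W_{jm}\\
&+2M_{ij}\Psi_{x_i\xi_l}W_{jl}+(\partial_iM_{ij})\Psi_{x_j}+M_{ij}\Psi_{x_ix_j}.
\end{split}
\end{equation}
Below, $O(\eps)$ denotes a term bounded by $\eps$ times a constant that may depend on $n$, $k$, $\tau$ and $r$.

We have $\D h=\partial_t(\beta_n'(w)\D w)$ and $|\xi\cdot\Psi_\xi-\Psi|\le\eps$. Hence the first term on the right of \eqref{boch} equals $\partial_t(\beta_n'(w)P_0)+O(\eps)$. Since $\Psi_{\xi\xi}\le-\Pi/(2v_\eps)$, the second term is at most $-c\mu S^2/v_\eps$.

Let $\Lambda=\|\D X\|_\infty+\|\D r\|_\infty$. Then $|\Psi_{x\xi}|\le C\Lambda$ and $|\Psi_x|\le C\Lambda v$, while $v|\D M|\le C\mu|W|$ by \eqref{struct}. By \eqref{hess}, the third and fourth terms together are at most $C\Lambda(\mu S+|h|)$. The last term is at most $Ca_n(v)-v\,M_{ij}r_{x_ix_j}+O(\eps)$.

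By Young's inequality, $C\Lambda\mu S\le c\mu S^2/v_\eps+C\Lambda^2\mu v_\eps$. As $\mu v_\eps=a_n(v)+O(\eps)$, we arrive at
\begin{equation}\label{step1}
\cL P_0\le C_2\Lambda|h|+C_2(1+\Lambda^2)\,a_n(v)-v\,M_{ij}r_{x_ix_j}+O(\eps).
\end{equation}

\smallskip
{\bf Step 2.} Choice of $r$.

Let $\vartheta\ge0$ be smooth and compactly supported, with $\vartheta(s)={\rm e}^{\lambda s}$ for $|s|\le2$. Set
$$
r=\tfrac12+\eta\,\vartheta(d_\eta/\eta).
$$
In $\{0<d\le\eta\}$ we have $|d_\eta|\le2\eta$, and $|\D d_\eta|\ge c$ by \eqref{geo}. There,
$$
M_{ij}r_{x_ix_j}=\frac{{\rm e}^{\lambda d_\eta/\eta}}\eta\Big(\lambda^2M\D d_\eta\cdot\D d_\eta+\lambda\eta\,M_{ij}(d_\eta)_{x_ix_j}\Big)\ge\frac{{\rm e}^{\lambda d_\eta/\eta}}\eta\,\mu\,(c\lambda^2-C\lambda).
$$
Fix $\lambda$ so that $c\lambda^2-C\lambda\ge1$, and then fix $\vartheta$. Now $\Lambda$ is bounded independently of $\eta$. We can therefore fix $\eta$ so small that $r\le1$ and $\eta^{-1}{\rm e}^{-2\lambda}\ge C_2(1+\Lambda^2)$. With $K=C_2\Lambda$, inequality \eqref{step1} becomes
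$$
\cL P_0\le K|h|+Ca_n(v)\chi_{\Om_\eta}+O(\eps).
$$
From $\cL\,\partial_tw=0$ we get $\cL(t\,\partial_tw)=-h$. Thus $P=P_0+Kt\,\partial_tw$ satisfies
\begin{equation}\label{super}
\cL P\le2Kh^-+Ca_n(v)\chi_{\Om_\eta}+O(\eps).
\end{equation}

\smallskip
{\bf Step 3.} Comparison with the domain derivative.

The function $z=\partial_\tau w$ satisfies $\cL z=0$ and $z(0)=0$. Write $\rho=d_{1/n}$. We know that $w\le k_n(t)$, with equality on $\{\rho=\tau\}$. Hence $\D w=-v\D\rho/|\D\rho|$ on that surface. Differentiating the boundary condition in $\tau$ gives $z=v/|\D\rho|$ there. By \eqref{geo} and $k_n'\ge0$,
$$
P\ge X\cdot\D w-v\ge\frac{2v}{|\D\rho|}-v\ge z\qquad\mbox{on the lateral boundary.}
$$
At $t=0$ we have $\beta_n'(\phi)|P|\le C|\D\beta_n(\phi)|$. We apply \eqref{kato} to $Y=z-P$, and use \eqref{super}, \eqref{init}, \eqref{hminus} and \eqref{flux}. This gives
$$
\int_{\Om_{n,\tau}}\big(\beta_n'(w)(z-P)^+\big)(t)\le C+C\int_0^t\!\!\int_{\Om_{\eta/2}}U+O(\eps).
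$$
Since $P\le X\cdot\D w+Kt\,\partial_tw$, the lemma follows as $\eps\to0$.
\end{proof}

\subsection{Passing to the limit}

Let $L=\|X\|_\infty\ge3$, and reduce $\tau_0$ so that $2L\tau_0\le\eta/4$. Fix $0<\sigma\le\eta/8$ and a smooth nondecreasing function $\varrho$ which vanishes exactly on $(-\infty,\sigma]$ and equals $1$ on $[2\sigma,\infty)$. Define
$$
\zeta_\tau(t,x)=\big(T-t\,{\rm e}^{K\tau}\big)^+\varrho\big(d(x)-L\tau\big).
$$
The second factor equals $1$ on $\Om_{\eta/2}$. For $n>1/\sigma$ it has compact support in $\Om_{n,\tau}$.

\begin{proposition}\label{lip}
For every simple $\phi$, every $k\in[\kappa,\ell)$ and every $0<\tau\le\tau_0$,
$$
1+\int_Q\zeta_\tau\,\beta(S_{\Om_\tau,k}\phi)\le{\rm e}^{C\tau}\Big(1+\int_Q\zeta_0\,\beta(S_{\Om,k}\phi)\Big),
$$
where $C$ does not depend on $k$ or $\tau$.
\end{proposition}

\begin{proof}
Let $J(\tau)=\int_Q\zeta_\tau U$, with $U$ as in Lemma \ref{key}. Integrating by parts in $x$ and $t$,
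\begin{multline*}
J'(\tau)=\int_Q\zeta_\tau\big(\partial_\tau U-X\cdot\D U-Kt\,\partial_tU\big)-\int_Q(K+\dive X)\,\zeta_\tau U\\
+\int_QU\big(\partial_\tau\zeta_\tau-X\cdot\D\zeta_\tau-Kt\,\partial_t\zeta_\tau\big).
\end{multline*}
The last bracket equals $(T-t{\rm e}^{K\tau})^+\varrho'(d-L\tau)\,(-L-X\cdot\D d)$, which is nonpositive. The second integral is bounded by $CJ$. By Lemma \ref{key}, the first is at most
$$
C+C\int_0^T\big(T-t{\rm e}^{K\tau}\big)^+\int_0^t\!\!\int_{\Om_{\eta/2}}U\,ds\,dt\le C+CTJ(\tau),
$$
because the time weight is nonincreasing. Hence $J'\le C(1+J)$. We integrate from $2/n$ to $\tau+1/n$ and let $n\to\infty$, using Lemma \ref{base}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w$ be a large solution. Replacing $T$ by any smaller number, we may assume that $w$ is a large solution on a longer interval. Given $\eps>0$, choose a simple $\phi$ with $\|\beta(\phi)-\beta(w_0)\|_{L^1(\Om)}\le\eps$. By Lemma \ref{comp} and \eqref{minimal}, for all $k\ge\kappa$ and all $t$,
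$$
\int_\Om\big(\beta(S_{\Om,k}\phi)-\beta(\uw)\big)^+(t)\le\int_\Om\big(\beta(\phi)-\beta(w_0\wedge k)\big)^+\le\eps .
$$
Next fix $0<\tau\le\tau_0$ and a small $s>0$. Choose $k\in[\kappa,\ell)$ larger than the supremum of $w$ on $[s,T+s]\times\overline{\Om_\tau}$. Lemma \ref{comp} in $\Om_\tau$ gives
$$
\int_{\Om_\tau}\big(\beta(w(t+s))-\beta(S_{\Om_\tau,k}\phi(t))\big)^+\le\eps+\int_{\Om_\tau}|\beta(w(s))-\beta(w_0)| .
$$
Insert these two bounds in Proposition \ref{lip}. The resulting inequality no longer contains $k$, so we may let $s\to0$ and obtain
$$
1+\int_Q\zeta_\tau\,\beta(w)\le{\rm e}^{C\tau}\Big(1+\int_Q\zeta_0\,\beta(\uw)+T^2\eps\Big)+T^2\eps .
$$
The constant $C$ depends on $\phi$, so we let first $\tau\to0$ and then $\eps\to0$. This yields
$$
\int_Q\zeta_0\,\beta(w)\le\int_Q\zeta_0\,\beta(\uw)<\infty .
$$
Since $\uw\le w$, the two functions agree in $(0,T)\times\Om_\sigma$. As $\sigma$ is arbitrary, $w=\uw$ in $Q$.

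Finally, the approximations $w_k$ and $\tilde w_k$ satisfy \eqref{contr} by Lemma \ref{comp}. Fatou's lemma gives \eqref{contr} for a.e.\ $t$, and then for every $t$ by (i).
\end{proof}

\section{Proof of Theorem \ref{sing}}\label{sec4}

Let $u$ and $\tilde u$ be solutions whose data are bounded by $m_0$. Since $g\ge0$, they are subsolutions of $\partial_tu=\Delta_pu$. Testing with $H_\delta(u-m_0)$, as in Lemma \ref{comp}, gives $u\le m_0$, and likewise $\tilde u\le m_0$. For $0<s\le m_0$ define
$$
G(s)=\int_s^{m_0}g,\qquad F(s)=\int_s^{m_0}{\rm e}^{G/(p-1)},\qquad\Phi(s)=1+\int_s^{m_0}{\rm e}^{G}.
$$
Let $\ell=F(0^+)\in(0,\infty]$ and $\beta=\Phi\circ F^{-1}$. This function is continuous and strictly increasing on $[0,\ell)$. We claim that $w=F(u)$ is a large solution of \eqref{pro}.

On $(0,T)\times\omega$, with $\omega\subset\subset\Om$, the function $u$ takes values in $[c_\omega,m_0]$, and $\partial_tu\in L^{p'}(0,T;W^{-1,p'}(\omega))+L^1$. The usual chain rule therefore allows the test function ${\rm e}^{G(u)}\varphi$, with $\varphi\in C^\infty_c(Q)$. The terms containing $g(u)|\D u|^p$ cancel. Since ${\rm e}^{G(u)}A(\D u)=-A(\D w)$, what remains is $\partial_t\Phi(u)=\Delta_pw$. This proves (ii), and (i) follows from the same local bounds.

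For $k<\ell$, the function $(k-F(s))^+$ is Lipschitz on $(0,m_0]$ and vanishes near $0$. So (iii) follows from $u\in L^p(0,T;W^{1,p}_0(\Om))$. Moreover, $\beta(w_0)=\Phi(u_0)$ is bounded because $u_0\ge c$.

The same holds for $\tilde u$, and Theorem \ref{main} gives
$$
\int_\Om\big(\Phi(u(t))-\Phi(\tilde u(t))\big)^+\le\int_\Om\big(\Phi(u_0)-\Phi(\tilde u_0)\big)^+ .
$$
As $\Phi$ is strictly decreasing, both assertions follow.\qed

\begin{remark}
For $g(s)=B/s$, we have shown that the flow is a contraction in $L^1(\Om)$ for the quantity $u^{1-B}$, or for $\log u$ if $B=1$.
\end{remark}

\section{The case $p=2$ with locally integrable data}\label{sec5}

Here $\beta(s)=1+s^q$, with $q>1$, and $\alpha=1/(q-1)$. Note that $q\alpha=1+\alpha$. The function $t^\alpha V$ solves $\partial_tw^q=\Delta w$ exactly when
\begin{equation}\label{ell}
\Delta V=q\alpha V^q .
\end{equation}
In a bounded Lipschitz domain $\cO$, let $V_{\cO,j}$ be the solution of \eqref{ell} with boundary value $j$. By the Keller--Osserman bound, these functions increase to a positive solution $V_\cO$ that tends to $+\infty$ at $\partial\cO$. Put $V=V_\Om$.

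As $\tau\to0$, the functions $V_{\Om_\tau}$ decrease to a solution $\overline V\ge V$. Both $t^\alpha V$ and $t^\alpha\overline V$ are large solutions with zero datum. By Theorem \ref{main}, or by the elliptic result of \cite{MV},
\begin{equation}\label{Vlim}
V_{\Om_\tau}\downarrow V\qquad\mbox{as $\tau\to0$.}
\end{equation}
We reduce general data to this fact. The argument combines integration in time, as in \cite{HP}, with a convexity device of the kind used in \cite{MV}.

\begin{proof}[Proof of Theorem \ref{fde}]
Let $w$ be a large solution and let $\uw$ be given by \eqref{minimal}. By Lemma \ref{comp}, $w_k\ge t^\alpha V_{\Om,j}$ when $k\ge jT^\alpha$. Thus $t^\alpha V\le\uw\le w$. For each $t$, integrating the equation in time gives
$$
\Delta\int_0^tw\,ds=w(t)^q-w_0^q\qquad\mbox{in $\mathcal D'(\Om)$.}
$$
The same identity holds for $\uw$, by monotone convergence. Set
$$
y=w-\uw+t^\alpha V,\qquad Y=\int_0^ty\,ds .
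$$
The increments of $s^q$ increase with $s$, and $\uw\ge t^\alpha V$. Hence
$$
\Delta Y=w^q-\uw^q+(t^\alpha V)^q\ge y^q .
$$
Fix $\tau>0$, and let $Y_\eps$ be the mollification of $Y$ in $x$ at a scale $\eps<\tau$. On $[0,T)\times\overline{\Om_\tau}$, the function $Y_\eps$ and its space derivatives are continuous, and locally Lipschitz in $t$. By Jensen's inequality, $\Delta Y_\eps\ge0$ and
\begin{equation}\label{jensen}
\partial_tY_\eps\le(\Delta Y_\eps)^{1/q}\qquad\mbox{for a.e.\ $t$.}
\end{equation}
For $\delta>0$, the function $Z=(t+\delta)^{1+\alpha}V_{\Om_\tau}/(1+\alpha)$ satisfies $\partial_tZ=(\Delta Z)^{1/q}>0$. We claim that $Y_\eps<\lambda Z$ for every $\lambda>1$. This is true at $t=0$ and near $\partial\Om_\tau$. At a first contact point we would have $\Delta Y_\eps\le\lambda\Delta Z$. Integrating \eqref{jensen} over a short preceding time interval would then give
$$
\lambda\,\partial_tZ\le(\Delta Y_\eps)^{1/q}\le\lambda^{1/q}\,\partial_tZ ,
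$$
which is impossible.

Let $\lambda\to1$ and $\delta,\eps\to0$, and then use \eqref{Vlim}. We obtain $Y\le\int_0^ts^\alpha V\,ds$, that is, $\int_0^t(w-\uw)\,ds\le0$. Therefore $w=\uw$.
\end{proof}

\section{The Yamabe flow}\label{sec6}

Let $N\ge3$ and let $\partial\Om$ be smooth, with outer normal $\nu$. We keep the notation of Section \ref{sec5}. Completeness does not by itself force the conformal factor to tend to infinity at the boundary. The next lemma shows that the evolution does force this.

\begin{lemma}\label{compl}
Let $q>1$, and let $w$ be a smooth positive solution of $\partial_tw^q=\Delta w$ in $[0,T)\times\Om$. Put $f=w(0)^q$, and suppose that for all small $s_0>0$
\begin{equation}\label{rays}
\int_0^{s_0}f(\theta-s\nu(\theta))\,s\,ds=\infty\qquad\mbox{for every $\theta\in\partial\Om$.}
\end{equation}
Then $w\ge t^\alpha V$ in $Q$.
\end{lemma}

\begin{proof}
{\bf Step 1.} A minorant defined for all times.

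Consider the solutions $S_{\Om_\tau,0}w(0)$ on $(0,\infty)\times\Om_\tau$. By Lemma \ref{comp}, they increase as $\tau\downarrow0$ to a function $\hat w$, and $\hat w\le w$ for $t<T$. Following \cite{BC}, compare each of them with its image under the scaling $v\mapsto\lambda v(\lambda^{1-q}t,x)$, $\lambda>1$. This shows that $\hat w(t)/t^\alpha$ is nonincreasing in $t$. In particular, $\hat w$ is locally bounded in $[0,\infty)\times\Om$.

Fix $t>0$ and put $Y=\int_0^t\hat w\,ds$. The monotonicity gives $\hat w(t)\le(1+\alpha)Y/t$. Also $-\Delta Y=f-\hat w(t)^q$, so $Y\in C^1(\Om)$ and
\begin{equation}\label{supell}
-\Delta Y+c_tY^q\ge f,\qquad c_t=\Big(\frac{1+\alpha}t\Big)^q .
\end{equation}

\smallskip
{\bf Step 2.} $Y$ tends to infinity at $\partial\Om$.

Fix $\lambda>0$ and a small $s_0$. By \eqref{rays}, there is a continuous function $s_1:\partial\Om\to(0,s_0)$ such that
$$
\int_{s_1(\theta)}^{s_0}f(\theta-s\nu(\theta))\,s\,ds=\lambda .
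$$
Let $f_0$ equal $f$ on $\{\theta-s\nu(\theta):s_1(\theta)<s<s_0\}$ and vanish elsewhere. It is bounded and has compact support.

The Green function $\mathcal G$ of $\Om$ is bounded by $C|x-y|^{2-N}$, and also by $Cd(x)d(y)|x-y|^{-N}$ \cite{W}. Use the first bound when $|x-y|<d(x)/2$, and the second otherwise. This gives
$$
\mathcal G(x,y)\le\frac{C\,d(x)\,d(y)}{|x-y|^{N-2}\,(|x-y|+d(x))^2}.
$$
Let $x^*\in\partial\Om$ be a point nearest to $x$. For $y=\theta-s\nu(\theta)$ with $s<s_0$, we have $|x-y|\ge c|\theta-x^*|$. Integrating first in $s$, we see that the Green potential of $f_0$ satisfies
$$
\mathcal Gf_0(x)\le C\lambda\int_{\partial\Om}\frac{d(x)\,d\theta}{|\theta-x^*|^{N-2}\,(|\theta-x^*|+d(x))^2}\le C_0\lambda ,
$$
where $C_0$ depends only on $\Om$.

The function $Y_0=\mathcal Gf_0-c_t(C_0\lambda)^q\,\mathcal G1$ vanishes on $\partial\Om$. On the set $\{Y<Y_0\}$ we have $Y<C_0\lambda$, and hence $-\Delta Y\ge-\Delta Y_0$ by \eqref{supell}. Since $Y\ge0$, the maximum principle gives $Y\ge Y_0$ in $\Om$.

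For fixed $x$, the quotient $\mathcal G(x,\theta-s\nu(\theta))/s$ tends to the Poisson kernel as $s\to0$, uniformly in $\theta$. So $\mathcal Gf_0(x)\to\lambda$ as $s_0\to0$. We conclude that
$$
Y\ge\lambda-c_t(C_0\lambda)^q\,\mathcal G1\qquad\mbox{for every $\lambda>0$.}
$$
As $\mathcal G1$ vanishes on $\partial\Om$, this proves the claim.

\smallskip
{\bf Step 3.} Conclusion.

The bounded function $Z=t^{1+\alpha}V_{\Om,j}/(1+\alpha)$ solves $\Delta Z=c_tZ^q$. By \eqref{supell} and Step 2, $Y\ge Z$. Letting $j\to\infty$, we find
$$
\frac{1+\alpha}{t^{1+\alpha}}\int_0^ts^\alpha\,\frac{\hat w(s)}{s^\alpha}\,ds\ge V\qquad\mbox{for every $t>0$.}
$$
As $t\to\infty$, the left side tends to the infimum of the nonincreasing function $\hat w(s)/s^\alpha$. Hence $\hat w(s)\ge s^\alpha V$ for all $s$. Since $w\ge\hat w$ in $Q$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yam}]
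The flow preserves the conformal class, so we may write $\mathsf g=w^{4/(N-2)}|dx|^2$. With $q=\frac{N+2}{N-2}$, the flow becomes $\partial_tw^q=q(N-1)\Delta w$. We remove the constant by rescaling time.

Fix $t_1\in(0,T)$. Since $\mathsf g(t_1)$ is complete, every normal segment ending on $\partial\Om$ has infinite length. On such a segment, H\"older's inequality gives
$$
\infty=\int_0^{s_0}w(t_1)^{\frac2{N-2}}\,ds\le\Big(\int_0^{s_0}w(t_1)^q\,s\,ds\Big)^{\frac2{N+2}}\Big(\int_0^{s_0}s^{-\frac2N}\,ds\Big)^{\frac N{N+2}} .
$$
The last integral is finite because $N\ge3$. So \eqref{rays} holds at time $t_1$, and Lemma \ref{compl} yields $w(t)\ge(t-t_1)^\alpha V$ for $t>t_1$.

Letting $t_1\to0$, we obtain $w\ge t^\alpha V$. Thus $w$ is a large solution in the sense of Definition \ref{defin}. By Theorem \ref{fde}, it is determined by $w(0)$.
\end{proof}

\end{document}
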